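\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\nex}{n_{\mathrm{ex}}}

\title{A noniterative sample size formula with guaranteed power\\ for tests based on t distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The noniterative sample size formulae of Guenther (1981) and Tang (2018) for t tests are approximations, and can leave a trial underpowered. We give an equally simple formula that provably attains the target power at every significance level, every effect size and every target of at least $50\%$. Its error is $O(n^{-2})$, whereas the earlier formulae generally have errors of order $n^{-1}$, and its correction constant cannot be reduced. We also enclose the power of the t test between two elementary expressions. These bounds have optimal constants, hold for all parameter values, and always locate the exact sample size within two consecutive integers. No closed-form formula can be this accurate over the whole parameter range. The power guarantee extends to noninferiority and equivalence trials, and to the analysis of covariance with normally distributed covariates.
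\end{abstract}

\noindent\textbf{Keywords:} Analysis of covariance; Equivalence trial; Guaranteed power; Noncentral t distribution; Sample size

\section{Introduction}

The exact sample size for a t test solves an equation in which both the degrees of freedom (d.f.) and the noncentrality parameter vary with the unknown. The normal approximation avoids this equation, but gives too few subjects. Guenther \cite{guenther} corrected it by adding half the squared normal critical value, which is the limiting deficiency of the t test relative to the z test \cite{hl}. Schouten \cite{schouten} treated unequal variances. Tang \cite{tang} extended the approach to general t statistics, including the analysis of covariance (ANCOVA), and added a further term to make it more conservative. These formulae are derived by treating the estimated standard deviation as normal. They work well in examples, but come with neither an error bound nor an assurance that the target power is reached. Higher order approximations to noncentral t percentiles \cite{vaneeden,akahira} are also asymptotic.

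Inequalities valid in all finite samples are known for some related distributions. Wallace \cite{wallace} bounded the central t distribution. For the binomial distribution, Alfers and Dinges \cite{ad} and Zubkov and Serov \cite{zs} obtained normal bounds that locate every quantile within two consecutive integers; see Harremo\"es \cite{harremoes} for other exponential families. The form of our power bounds is modelled on those results, and Lemma \ref{central} uses the same method of counting the crossings of two densities. We know of no earlier bounds of this kind for the power of the t test.

Section \ref{sup} gives the power bounds and the new sample size formula, shows that both are optimal, and applies them to common tests. Section \ref{equiv} deals with noninferiority (NI) and equivalence trials. The proofs are in the appendix.

We write $t(f,\delta)$ for a t variable with $f$ d.f.\ and noncentrality $\delta$. The $p$th quantiles of the standard normal and central t distributions are $z_p$ and $t_{f,p}$. The standard normal density and distribution function are $\phi$ and $\Phi$.

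\section{Power and sample size for t tests in superiority trials}\label{sup}

\subsection{The existing procedure}

As in \cite{tang}, let $\hat\tau\sim N(\tau,V/n)$ be independent of $\hat V$, where $f\hat V/V\sim\chi^2_f$. We test $\tau=\tau_0$ against $\tau=\tau_1$ at two-sided level $\alpha\in(0,1)$, with target power $P\in(\alpha/2,1)$. We take $f=n-k$ for a fixed integer $k\ge1$, and put
\[
z=z_{1-\alpha/2},\qquad w=z_P,\qquad d=\frac{|\tau_1-\tau_0|}{\sqrt V},\qquad \tilde n=\frac{(z+w)^2}{d^2}.
\]
By power we mean the probability of rejecting in the direction of $\tau_1$,
\[
P_f(z,\delta)=\Pr\left[t(f,\delta)>t_{f,1-\alpha/2}\right],\qquad \delta=d\sqrt n .
\]
This is the power used for the exact sizes of the equal variance test in \cite[Table 1]{tang}. Counting the other tail only increases it, so all our guarantees hold for the two-tailed power too.

Define $\delta_f=\delta_f(z,w)$ by $P_f(z,\delta_f)=P$. Let $\nex$ be the smallest real $n\ge k+1$ with power at least $P$, and $n^*$ the smallest such integer. The estimates of Guenther and Tang are
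\begin{equation}\label{old}
n_{\mathrm g1}=\tilde n+\frac{z^2}{2},\qquad n_{\mathrm g2}=n_{\mathrm g1}+\frac{z^4}{4n_{\mathrm g1}} .
\end{equation}

\subsection{Sharp bounds for the power}

Let $a_f=2\Gamma^2\{(f+1)/2\}/\Gamma^2(f/2)$, the squared mean of the $\chi_f$ distribution. It lies between $f-1/2$ and $f$. Let $K(x)=x/2+\sqrt{1+x^2/4}$. For $\nu>0$ and $z,\delta\ge0$, put
\begin{equation}\label{W}
W_\nu(z,\delta)=\pm\sqrt{z^2+\delta^2-\nu\,(r^2-1+\log r^2)},\qquad r=K\Bigl(\delta\sqrt{(1-e^{-z^2/\nu})/\nu}\Bigr),
\end{equation}
where the sign is that of $\delta^2-\nu(e^{z^2/\nu}-1)$. The appendix shows that $W_\nu$ is real and increases from $-z$ to $\infty$ with $\delta$.

\begin{theorem}\label{thm1}
For all $f>0$, $z>0$ and $\delta>0$,
\begin{equation}\label{sandwich}
\Phi\bigl(W_{a_f}(z,\delta)\bigr)<P_f(z,\delta)<\Phi\bigl(W_{a_{f+1}}(z,\delta)\bigr).
\end{equation}
For each $f$, the first inequality fails for some $(z,\delta)$ if $a_f$ is replaced by a larger number, and the second fails if $a_{f+1}$ is replaced by a smaller one.
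\end{theorem}

The upper bound at $f$ d.f.\ is the lower bound at $f+1$ d.f. This determines the sample size up to one subject.

\begin{corollary}\label{cor1}
Let $n_1$ be the smallest integer $n\ge k+1$ with $W_{a_{n-k}}(z,d\sqrt n)\ge w$. For all $\alpha$, $P$ and $d$, every integer $n\ge n_1$ has power above $P$, and $n^*\in\{n_1-1,n_1\}$.
\end{corollary}

\subsection{The noniterative formula}

The next bounds can be solved for $n$ explicitly.

\begin{theorem}\label{thm2}
For $f\ge1$, $z>0$ and $w\ge0$,
\begin{equation}\label{rational}
1+\frac{z^2/2}{f+2/3}<\frac{\delta_f^2}{(z+w)^2}<1+\frac{z^2/2}{f-1/4-z^2/3-zw/6},
\end{equation}
the upper bound holding whenever its denominator is positive. For fixed $z$ and $w$, the upper bound exceeds the middle term by $O(f^{-3})$ as $f\to\infty$.
\end{theorem}

We therefore propose the sample size
\begin{equation}\label{new}
\boxed{\ \hat n=N(H)=\frac{\tilde n+H+\sqrt{(\tilde n-H)^2+2z^2\tilde n}}{2},\qquad H=k+\frac14+\frac{z^2}{3}+\frac{zw}{6}.\ }
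\end{equation}
Let $\check n=N(k-2/3)$ be the same expression with $H$ replaced by $k-2/3$.

\begin{corollary}\label{cor2}
Suppose $P\ge1/2$.
\begin{enumerate}
\item[(i)] For all $\alpha$ and $d$, every $n\ge\max(\hat n,k+1)$ has power above $P$.
\item[(ii)] For all $\alpha$ and $d$, we have $\check n<\nex\le\max(\hat n,k+1)$. The gap $\hat n-\check n$ decreases in $\tilde n$, and
\[
\hat n-\check n\le\Bigl(\frac{11}{12}+\frac{z^2}{3}+\frac{zw}{6}\Bigr)\min\Bigl\{1,\frac{z^2\tilde n}{2(\tilde n-H)_+^2}\Bigr\}.
\]
\item[(iii)] For fixed $\alpha$ and $P$, as $d\to0$,
\begin{equation}\label{expansion}
\nex=\hat n+O(\tilde n^{-2})=\tilde n+\frac{z^2}{2}+\frac{z^2}{2\tilde n}\Bigl[k+\frac14+\frac{z(w-z)}{6}\Bigr]+O(\tilde n^{-2}).
\end{equation}
\item[(iv)] For any $\alpha$, $P$ and $k$, part (i) becomes false, even for integer $n$, if $H$ is reduced.
\end{enumerate}
\end{corollary}

By \eqref{expansion}, the last term of $n_{\mathrm g2}$ has the correct coefficient only when
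\begin{equation}\label{coinc}
k+1/4+zw/6=2z^2/3 .
\end{equation}
If the left side is the larger, both estimates in \eqref{old} lie below $\nex$ for all sufficiently small effects.

Corollary \ref{cor1} is accurate to one subject for all parameter values, but requires checking an inequality at several integers. Formula \eqref{new} is explicit, but its error bound grows with $z$. It is natural to ask for a formula with both advantages, and none exists. Call an expression \emph{closed-form} if it is built from $z$, $w$, $d$ and real constants by finitely many arithmetic operations, roots, exponentials, logarithms, maxima and minima.

\begin{proposition}\label{imposs}
Fix $k$ and let $w=z\to\infty$. No closed-form expression equals $n^*+o(z^2)$ for every $d$ in an interval. In particular, none has bounded error over all $\alpha$, $P$ and $d$.
\end{proposition}

\subsection{Sample size for some commonly used t tests}

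\subsubsection{One sample and two sample t tests}
For the one sample test, use $V=\sigma^2$ and $k=1$. For the two sample test with common variance $\sigma^2$ and allocation proportions $\gamma_0$ and $\gamma_1$, use $V=\sigma^2/(\gamma_0\gamma_1)$ and $k=2$. Two period crossover trials reduce to these cases \cite{tang}. If instead $f=\rho n-k$, apply \eqref{new} to $\rho\tilde n$ and divide the result by $\rho$.

\subsubsection{Analysis of covariance}
Suppose the model has $q\ge1$ covariates, drawn independently for each subject from one nonsingular normal distribution. Then $f=n-q-2$. Take $V=\sigma^2/(\gamma_0\gamma_1)$, where $\sigma^2$ is the residual variance. The power is $\E P_f(z,d\sqrt{nB})$, where $B\sim\mathrm{Beta}\{(f+1)/2,q/2\}$ reflects the covariate imbalance; this is the exact formula of \cite[Section 2.2.4]{tang}.

\begin{proposition}\label{ancova}
Suppose $P\ge1/2$, and let
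\[
p=\frac{(z+w)\phi(w)}{1-P},\qquad e_0=\max\Bigl\{p,\ \frac14+\frac{z^2}3+\frac{zw}6\Bigr\},\qquad H_q=q+2+e_0+\frac{qz^2}{2q+z^2}.
\]
For all $\alpha$ and $d$, the ANCOVA has power above $P$ at every integer
\[
n\ge\tfrac12\Bigl[\tilde n+H_q+\sqrt{(\tilde n-H_q)^2+(2z^2+4q)\tilde n}\Bigr].
\]
\end{proposition}

This size is $\tilde n+q+z^2/2+O(\tilde n^{-1})$, as is Tang's ANCOVA estimate. The guarantee thus costs only $O(\tilde n^{-1})$ subjects before rounding.

\subsection{Numerical examples}

\begin{example}
Table \ref{tab} concerns the balanced two sample test with $\sigma=1$, $\alpha=0.05$ and $P=80\%$, for which $H=3.805$. Unlike $n_{\mathrm g1}$ and $n_{\mathrm g2}$, the estimate $\hat n$ never falls below the exact size. The two sides of \eqref{coinc} happen to be close here, $2.52$ and $2.56$, which explains the accuracy of $n_{\mathrm g2}$ noted in \cite{tang}. At $P=90\%$ they are $2.67$ and $2.56$.

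At $\tilde n=4$ we have $\hat n-\check n=0.93$. By Corollary \ref{cor2}, rounding $\hat n$ up therefore gives $n^*$ or $n^*+1$ for every mean difference up to $2.8$ standard deviations. For a difference of $2$ and $n=10$, Theorem \ref{thm1} gives the bounds $78.7\%$ and $80.0\%$, and the exact power is $79.05\%$.
\end{example}

\begin{table}[h]
\centering
\caption{Unrounded total sample sizes for the two sample t test at $\alpha=0.05$ and $P=80\%$. The columns $\nex$, $\tilde n$, $n_{\mathrm g1}$ and $n_{\mathrm g2}$ are from \cite[Table 1]{tang}.}\label{tab}
\medskip
\begin{tabular}{crrrrrr}\hline
difference & $\nex$ & $\tilde n$ & $n_{\mathrm g1}$ & $n_{\mathrm g2}$ & $\check n$ & $\hat n$\\\hline
0.50&127.53&125.58&127.50&127.53&127.49&127.53\\
0.75&57.80&55.81&57.73&57.80&57.72&57.80\\
1.00&33.43&31.40&33.32&33.43&33.28&33.43\\
1.25&22.19&20.09&22.01&22.18&21.96&22.19\\
1.50&16.12&13.95&15.87&16.11&15.81&16.13\\
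1.75&12.50&10.25&12.17&12.48&12.08&12.51\\
2.00&10.18&7.85&9.77&10.15&9.66&10.20\\
2.25&8.62&6.20&8.12&8.58&7.99&8.66\\\hline
\end{tabular}
\end{table}

\section{Sample size for NI and equivalence trials}\label{equiv}

An NI test is a one-sided test of level $\alpha/2$ with $\tau_0$ equal to the margin. All results of Section \ref{sup} apply unchanged.

In an equivalence or bioequivalence trial with margins $M_l<\tau_1<M_u$, two one-sided tests must both reject. Take
\[
d=\min(M_u-\tau_1,\ \tau_1-M_l)/\sqrt V,\qquad w=z_{(1+P)/2}.
\]
At any $n\ge\max(\hat n,k+1)$, each test fails to reject with probability less than $(1-P)/2$. The power of the equivalence test therefore exceeds $P$. The same argument applies to Proposition \ref{ancova}, with $P$ replaced by $(1+P)/2$.

\section{Discussion}

Formula \eqref{new} needs the same inputs as \eqref{old} and one square root. In return it guarantees the power, has an explicit error bound, and is correct to one more order. Corollary \ref{cor1} covers the extreme levels and effect sizes at which that error bound exceeds one subject.

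The results assume normal errors and an exact t distribution under the null hypothesis. They do not cover the unequal variance test or the mixed effects model studied in \cite{tang}. For ANCOVA and equivalence trials we have proved the power guarantee, but not optimality. The statements on accuracy refer to the power in the direction of the true effect.

\appendix
\section*{Appendix: Technical proofs}

Write $a=a_f$, $b=a_{f+1}$, $F=f-1/4$ and $v=z^2$. Let $Z\sim N(0,1)$ and $X\sim\chi_f$ be independent. Note that $K^2-xK=1$ and $K'=K^2/(K^2+1)$.

We repeatedly use the comparison principle for $y'=G(x,y)$, with $G$ continuous and locally Lipschitz in $y$. A function with the same initial value and $y'\ge G(x,y)$ stays above the solution, strictly so if the inequality is strict after the initial point. The reverse statement also holds.

For $u\ge0$, let
\[
h(u)=\frac{u}{1-e^{-u}},\qquad g(u)=\frac{h'(u)}{h(u)}=\frac1u-\frac1{e^u-1}=\frac12-\sum_{j\ge1}\frac{2u}{u^2+4\pi^2j^2}.
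\]
The functions $g$, $-g'$ and $g''$ are the mean, variance and third central moment of the density proportional to $e^{-ux}$ on $[0,1]$. Thus $h$ is increasing and strictly log-concave. The series and the identity $h=1+u-ug$ give
\begin{equation}\label{hfacts}
|g''|\le-g'\le\frac1{12},\qquad 1+\frac u2\le h(u)\le1+\frac u2+\frac{u^2}{12}.
\end{equation}

\subsection*{Three lemmas}

The first lemma is a Wallis-type inequality, proved here for completeness.

\begin{lemma}\label{gamma}
We have $ab=f^2$, $a>f(4f-1)/(4f+1)>f-1/2$ and $b>f+1/2$. If $f\ge1$, then $a<F$ and $b<f+2/3$.
\end{lemma}

\begin{proof}
The identity follows from $\Gamma(x+1)=x\Gamma(x)$. The bound on $a$ is trivial for $f\le1/4$. Otherwise let $R_f=a_f(4f+1)/\{f(4f-1)\}$, which tends to $1$ as $f\to\infty$. With $c=16f^3+24f^2+5f$, the product $R_fR_{f+1}=c/(c-3)$ is decreasing in $f$. Hence $R_f>R_{f+2}>\cdots$, and $R_f>1$. Replacing $f$ by $f+1$ gives $b>f+1/2$. The last claims follow from $ab=f^2$.
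\end{proof}

Regard $L=\log(1+t_{f,1-\alpha/2}^2/f)$ as a function of $v$, and put
\[
\ell=dL/dv,\qquad s^2=1-e^{-L},\qquad A^2=e^{fL-v},\qquad s,A\ge0 .
\]
Wallace \cite{wallace} showed that $v/f\le L\le v/(f-1/2)$. We need sharper estimates.

\begin{lemma}\label{central}
For $v>0$ we have $As=\sqrt a\,z\ell$ and
\begin{enumerate}
\item[(a)] $\ell<L/v<1/a$;
\item[(b)] $A^2>h(v/b)$;
\item[(c)] $A^2<h(v/F)$ if $f\ge1$.
\end{enumerate}
Moreover, $L/v\to1/a$ as $v\to0$, and $A^2\sim v/b$ as $v\to\infty$.
\end{lemma}

\begin{proof}
The variable $Y=\log\{1+t(f,0)^2/f\}$ has density $\phi(0)\sqrt a\,e^{-fy/2}(1-e^{-y})^{-1/2}$, and $\Pr(Y\le L)=\Pr(Z^2\le v)$. Comparing the two distributions at $0$ and at $\infty$ gives the two limits.

For a smooth $\Lambda(v)$ increasing from $0$ to $\infty$, let $\Psi(v)=\Pr\{Y\le\Lambda(v)\}-\Pr(Z^2\le v)$. This function vanishes at $0$ and $\infty$ and has the sign of $\Lambda-L$. Its derivative has the sign of $J-1$, where
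\[
J=\frac{a\,v\,\Lambda'(v)^2\,e^{v-f\Lambda}}{1-e^{-\Lambda}}
\]
is the squared ratio of the two densities. For $\Lambda=L$ we have $J\equiv1$, which gives $As=\sqrt a\,z\ell$.

For (a), fix $v_1>0$ and take $\Lambda=cv$ with $c=L(v_1)/v_1$. Then $\Psi(v_1)=0$. By Rolle's theorem, $\log J=\log(ac)+\log h(cv)+(1-fc)v$ vanishes both in $(0,v_1)$ and in $(v_1,\infty)$. It is strictly concave, so $J(0)<1<J(v_1)$. Since $J(0)=ac$ and $J(v_1)=c^2/\ell(v_1)^2$, this proves (a).

For (b) and (c), let $\nu>0$ and $u=v/\nu$, and take $\Lambda=\{v+\log h(u)\}/f$. Then $\Lambda-L$ has the sign of $h(u)-A^2$. With $\lambda=1+g(u)/\nu$, we find $J=(\nu/b)\lambda^2(1-e^{-u})/(1-e^{-\Lambda})$. So $\Psi'$ has the sign of $-\Theta$, where
\[
\Theta(u)=1-e^{-\Lambda}-\frac\nu b\lambda^2(1-e^{-u}),\qquad\Theta(0)=0 .
\]
Differentiating, and using $-g'(u)(e^u-1)=(e^u-1-u)/u^2+g-1$, gives
\[
\frac{e^u}{\lambda}\Theta'(u)=\frac\nu f e^{u-\Lambda}-\frac\nu b+\frac1b\Bigl[\frac{2(e^u-1-u)}{u^2}+g(u)-2\Bigr].
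\]
The right side is strictly convex in $u$. Indeed, $u-\Lambda$ is convex, and the bracket has second derivative at least $1/6-1/12$ by \eqref{hfacts}. Its value at $u=0$ has the sign of $f/a-1-1/(2\nu)$.

If $\nu=F$, this value is negative by Lemma \ref{gamma}. Then $\Theta'$, and hence $\Theta$, is first negative and changes sign at most once. So $\Psi$ first rises and then falls to $0$. Thus $\Psi>0$, which is (c).

If $\nu=b$, the value is positive, because $f/a=b/f>1+1/(2f)$ and $b>f$. The successive signs of $\Theta'$ then form an initial segment of $(+,-,+)$. Also $\Theta(\infty)=0$. Hence $\Theta$ is first positive and changes sign at most once. Thus $\Psi<0$, which is (b).
\end{proof}

Let $M(y)=\E e^{yX}$ and $\mu(\zeta)=M'(\sqrt a\,\zeta)/\{\sqrt a\,M(\sqrt a\,\zeta)\}$. Integration by parts gives $M''=yM'+fM$, so that
\begin{equation}\label{riccati}
\mu'=f+a\zeta\mu-a\mu^2,\qquad\mu(0)=1 .
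\end{equation}

\begin{lemma}\label{mu}
For $\zeta\ge0$ we have $K(a\zeta/f)\le\mu(\zeta)\le K(\zeta)$. If $f\ge1$, then also $\mu(\zeta)\le C(a\zeta/F)$, where $C(\xi)=1+\xi/2+\xi^2/8+\xi^3/48$.
\end{lemma}

\begin{proof}
Each bound equals $1$ at $\zeta=0$. We substitute it in \eqref{riccati} and find the sign of the left side minus the right side, using Lemma \ref{gamma}.

For $K(\zeta)$, the difference is $K'-(f-a)\ge1/2-(f-a)>0$. For $K(a\zeta/f)$, it is
\[
\frac af\,\frac{K^2}{K^2+1}-(f-a)K^2\le K^2\Bigl[\frac a{2f}-(f-a)\Bigr]<0 .
\]

For $C(\xi)$ with $\xi=a\zeta/F$, the difference is $(a/F)C'+aC^2-f-F\xi C$. At fixed $\xi$ this increases with $a$. So we may replace $a$ by its lower bound $m(m+1)/\{4(m+2)\}$, where $m=4f-1\ge3$. After multiplication by $4(m+2)$, the difference becomes
\[
(m+1)(4C'-2)+m(m+1)(C^2-\xi C-1)-m\xi C .
\]
Since $C^2-\xi C-1=\xi^3/24+(\xi^2/8+\xi^3/48)^2$, this is at least
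\[
\xi\Bigl[1-\frac{m-1}{4}\xi+\frac{m(m-2)}{24}\xi^2\Bigr]+m\Bigl(\frac{m+1}{64}-\frac1{48}\Bigr)\xi^4 .
\]
The quadratic has negative discriminant because $(m-1)^2>8/5$. The expression is therefore nonnegative.
\end{proof}

\subsection*{Two differential equations}

Let $\tan\theta=t_{f,1-\alpha/2}/\sqrt f$, so that $\sin\theta=s$, $\cos\theta=e^{-L/2}$ and $P_f=\E\,\Phi(\delta-X\tan\theta)$. Differentiating under the expectation and rescaling $X$ by $\cos\theta$ gives
\begin{equation}\label{partials}
\frac{\partial P_f}{\partial\delta}=\phi(\delta)\cos^f\!\theta\;M(\delta s),\qquad
\frac{\partial P_f}{\partial\theta}=-\phi(\delta)\cos^{f-1}\!\theta\;M'(\delta s).
\end{equation}
At $\delta=0$ we have $P_f=\Phi(-z)$, so $dz/d\theta=\sqrt a\,e^{v/2}\cos^{f-1}\theta$. For fixed $w$, the function $\delta_f(z,w)$ therefore solves
\begin{equation}\label{odeexact}
\frac{d\delta}{dz}=G(z,\delta):=A\,\mu(\delta s/\sqrt a).
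\end{equation}
It starts from $(z,\delta)=(0,w)$ if $w\ge0$, and from $(-w,0)$ if $w<0$.

Next let $Q$ be the quantity under the root in \eqref{W}. Put $u=v/\nu$ and $s_\nu^2=1-e^{-u}$. From $r-1/r=\delta s_\nu/\sqrt\nu$ we obtain, for $z>0$,
\[
\frac{\partial Q}{\partial\delta}=\frac{2\sqrt\nu}{rs_\nu}(r^2e^{-u}-1),\qquad
\frac{\partial Q}{\partial z}=-\frac{2z}{s_\nu^2}(r^2e^{-u}-1).
\]
Now $r$ increases with $\delta$, and $r^2=e^u$ exactly when $\delta^2=\nu(e^u-1)$, at which point $Q=0$. So $Q$ is positive elsewhere, and $W_\nu$ is continuous and strictly increasing in $\delta$. Also $W_\nu(z,0)=-z$, $W_\nu(0,\delta)=\delta$, and $W_\nu^2\sim\delta^2e^{-u}$ as $\delta\to\infty$.

Define $\Delta_\nu(z,w)$ by $W_\nu(z,\Delta_\nu)=w$. The two partial derivatives show that $Q$, and hence $W_\nu$, is constant along solutions of
\begin{equation}\label{odeelem}
\frac{d\delta}{dz}=G_\nu(z,\delta):=\sqrt{h(v/\nu)}\;K(\delta s_\nu/\sqrt\nu).
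\end{equation}
So $\Delta_\nu(\cdot,w)$ solves \eqref{odeelem}, with the same starting point as $\delta_f(\cdot,w)$.

\subsection*{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $z>0$ and $\delta\ge0$. By Lemma \ref{mu}, $G\le AK(\delta s/\sqrt a)$, which is the positive root of $y(y-z\ell\delta)=A^2$. Likewise, $G_a$ is the positive root of $y(y-z\delta/a)=h(v/a)$. Lemma \ref{central}(a) gives $\ell<1/a$ and
\[
A^2=\frac{av\ell^2}{1-e^{-L}}<\frac{aL}{v}\,h(L)<h(v/a).
\]
Hence $G<G_a$.

In the other direction, Lemma \ref{mu} gives $G\ge AK(\delta s/\sqrt b)$. By Lemma \ref{central}(b), $A^2>h(v/b)>1$. In particular $L>v/f>v/b$, so $s>s_b$. Hence $G>G_b$. Comparing \eqref{odeexact} with \eqref{odeelem} yields
\begin{equation}\label{interlace}
\Delta_{a_{f+1}}(z,w)<\delta_f(z,w)<\Delta_{a_f}(z,w)\qquad(z>0,\ w>-z),
\end{equation}
which is equivalent to \eqref{sandwich}.

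Suppose $\nu>a$. By Lemma \ref{central}, $L>v/\nu$ for small $z$. As $\delta\to\infty$, \eqref{partials} and $\log M(y)\sim y^2/2$ give $-2\log(1-P_f)\sim\delta^2e^{-L}$, whereas $W_\nu^2\sim\delta^2e^{-v/\nu}$. So $\Phi(W_\nu)>P_f$ for large $\delta$.

Suppose $\nu<b$. By Lemma \ref{central}, $A^2<h(v/\nu)$ for large $z$. At $\delta=0$, the functions $P_f$ and $\Phi(W_\nu)$ agree, and their slopes in $\delta$ are $\phi(z)/A$ and $\phi(z)/\sqrt{h(v/\nu)}$. So $P_f>\Phi(W_\nu)$ for small $\delta>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By \eqref{interlace}, $\delta_{f+1}<\delta_f$, so the power increases with the integer $n$. It exceeds $P$ at $n_1$ by \eqref{sandwich}. If $k+1\le n\le n_1-2$, the criterion fails at $n+1$. Then $d\sqrt n<d\sqrt{n+1}<\Delta_{a_{n-k+1}}<\delta_{n-k}$, so the power at $n$ is below $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
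\emph{Lower bound.} Let $u=v/b$, $\Delta^0=\Delta_b(z,0)=\sqrt{b(e^u-1)}$ and $\sigma=\sqrt{(1+e^u)/2}$. At $\delta=\Delta^0$, the $\delta$-derivative of $G_b$ is $(z/b)e^u/(1+e^u)=\sigma'/\sigma$, where primes denote $z$-derivatives. Since $G_b$ is convex in $\delta$,
\[
G_b(z,\Delta^0+\sigma w)\ge(\Delta^0+\sigma w)'.
\]
Comparison gives $\Delta_b\ge\Delta^0+\sigma w\ge(z+w)\sqrt{1+u/2}$. Now use \eqref{interlace} and $b<f+2/3$.

\emph{Upper bound.} Rescale by $x=z/\sqrt F$, $y=w/\sqrt F$ and $D=\delta/\sqrt F$. Let $u=x^2$ and $\bar h=1+u/2+u^2/12$. By Lemma \ref{mu}, $G\le AC(\xi)$ with $\xi=\sqrt a\,s\delta/F$. Lemma \ref{central} and \eqref{hfacts} give
\[
A^2\le\bar h,\qquad A\xi=\frac{a\ell z\delta}{F}\le xD,\qquad as^2\le\frac{v}{h(v/a)}\le\frac{v}{1+u/2},
\]
where the last step uses $a<F$. Thus \eqref{odeexact} reads $dD/dx=G$, with
\begin{equation}\label{Gbound}
G\le\sqrt{\bar h}+xD\Bigl(\frac12+\frac\xi8+\frac{\xi^2}{48}\Bigr),\qquad \xi^2\le\frac{x^2D^2}{1+u/2}.
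\end{equation}
Put
\[
t=xy,\qquad\chi=u+t,\qquad\beta=\frac{2u+t}{6},\qquad\kappa=\frac1{1-\beta},\qquad R=1+\frac{u\kappa}{2}.
\]
The denominator in \eqref{rational} is positive exactly when $\beta<1$. This condition persists for smaller $x$, and implies $u<3$. We must show that $D<\bar D:=(x+y)\sqrt R$. Both equal $y$ at $x=0$, so it suffices to show that $\bar D'>G$ at $D=\bar D$ for $x>0$.

Write $R/(1+u/2)=1+\epsilon$. Then
\begin{equation}\label{Reps}
R=\frac{\kappa(6+u-t)}6,\qquad\epsilon=\frac{u\beta\kappa}{2+u},\qquad
2\sqrt R\,\bar D'=2R+\chi\Bigl[\kappa+\frac{\kappa^2(4u+t)}{12}\Bigr].
\end{equation}
At $D=\bar D$ we have $xD=\chi\sqrt R$ and $\xi^2\le\chi^2(1+\epsilon)$. Using $2\sqrt{R\bar h}\le R+\bar h$ and $\sqrt{1+\epsilon}\le1+\epsilon/2$ in \eqref{Gbound},
\[
2\sqrt R\,G\le R+\bar h+\chi R+\frac{\chi^2R}{4}+\frac{R\chi^3}{24}+\frac{R\epsilon\chi^2(3+\chi)}{24}.
\]
Repeated substitution of $\kappa=1+\beta\kappa$ gives the identity
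\[
2\sqrt R\,\bar D'-\Bigl(R+\bar h+\chi R+\frac{\chi^2R}4\Bigr)=\frac{\kappa\Pi}{72}+\frac{\kappa^2\chi\beta^2(4u+t)}{12},
\]
where $\Pi=7u^3+12u^2t+10ut^2+4t^3$. It remains to prove
\[
\frac{\kappa\Pi}{72}>\frac{R\chi^3}{24}\qquad\text{and}\qquad\frac{\kappa^2\chi\beta^2(4u+t)}{12}\ge\frac{R\epsilon\chi^2(3+\chi)}{24}.
\]

By \eqref{Reps}, the first inequality is equivalent to $8u^3+6u^2t+2ut^2+2t^3>(u-t)\chi^3$. It holds because $u+t/2<3$, so that
\[
(u-t)\chi^3\le u^2\chi^2\le u^2(u+t/2)(u+2t)\le3u^3+6u^2t .
\]
The second is equivalent to
\[
2(2u+t)(4u+t)\ge u\chi\,\frac{(6+u-t)(3+u+t)}{2+u}.
\]
Its left side is at least $12u\chi$. On the right, $(6+u-t)(3+u+t)\le(u+9/2)^2\le12(2+u)$ for $0\le u\le3$. This proves the upper bound.

\emph{Order of the error.} This is a Cornish--Fisher calculation of the kind made in \cite{vaneeden,akahira}. Let $S=X/\sqrt f$ and $c=t_{f,1-\alpha/2}$. By Stirling's series, the central moments of $S$ are, up to $O(f^{-3})$,
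\[
m_2=\frac1{2f}-\frac1{8f^2},\qquad m_3=\frac1{4f^2},\qquad m_4=3m_2^2,\qquad m_5=m_6=0 .
\]
Put $\varsigma^2=1+c^2m_2$ and $\eta=(\delta-c\,\E S)/\varsigma$. Taylor's theorem gives, uniformly in $\delta$,
\[
P_f=\E\,\Phi(\delta-cS)=\Phi(\eta)-\frac{c^3(\eta^2-1)\phi(\eta)}{24f^2}+O(f^{-3}).
\]
Solve for $\eta$ at $\delta=\delta_f$ and at $\delta=0$, and subtract:
\[
\delta_f=\varsigma(z+w)\Bigl[1+\frac{z^3(w-z)}{24f^2}\Bigr]+O(f^{-3}).
\]
The equation at $\delta=0$ also gives $c^2=z^2+z^2(z^2+1)/(2f)+O(f^{-2})$. Hence
\[
\frac{\delta_f^2}{(z+w)^2}=1+\frac{z^2}{2f}+\frac{z^2}{2f^2}\Bigl(\frac14+\frac{z^2}3+\frac{zw}6\Bigr)+O(f^{-3}),
\]
which is also the expansion of the upper bound in \eqref{rational}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The power is at least $P$ exactly when $n\ge\tilde n\,\delta_{n-k}^2/(z+w)^2$. For any constant $c$, the function
\[
\varphi_c(n)=n-\tilde n\Bigl[1+\frac{z^2/2}{n-c}\Bigr],\qquad n>c,
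\]
has derivative greater than $1$ and vanishes at $N(c)$. So \eqref{rational} gives (i) and the enclosure in (ii). Next,
\[
N'(c)=\frac12\Bigl[1-\frac{\tilde n-c}{\sqrt{(\tilde n-c)^2+2z^2\tilde n}}\Bigr].
\]
This lies in $(0,1)$, decreases in $\tilde n$ for $c>0$, and is at most $z^2\tilde n/\{2(\tilde n-c)^2\}$ for $c<\tilde n$. Integration over $[k-2/3,H]$ completes (ii).

For large $\tilde n$, the power at $\nex$ equals $P$. The last claim of Theorem \ref{thm2} then gives $\varphi_H(\nex)=O(\tilde n^{-2})$, so $\nex=\hat n+O(\tilde n^{-2})$. The expansion
\[
N(c)=\tilde n+\frac{z^2}2+\frac{z^2(c-z^2/2)}{2\tilde n}+O(\tilde n^{-2})
\]
now proves (iii). It also shows that if $c<H$, then $N(c)<\nex$ for all large $\tilde n$. Choosing $\tilde n$ to make $N(c)$ an integer proves (iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{imposs}]
By \eqref{W}, $\Delta_\nu(z,z)=\sqrt\nu\,\Delta_1(z/\sqrt\nu,z/\sqrt\nu)$. The function $\Delta_1(x,x)$ increases continuously from $0$ to $\infty$; let $x_d$ be the point where it equals $d$. If $n/z^2\to c>0$, then $\delta_{n-k}/\sqrt n\to\Delta_1(c^{-1/2},c^{-1/2})$ by \eqref{interlace}. Since the power increases with $n$, it follows that $n^*/z^2\to x_d^{-2}$. The equation $W_1(x_d,d)=x_d$ says that
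\[
K^2\Bigl(d\sqrt{1-e^{-x_d^2}}\Bigr)=\omega(1+d^2),
\]
where $\omega$ is the inverse of $y\mapsto y+\log y$.

We use two known facts. First, $\omega$ is not elementary on any interval \cite{rosenlicht,bronstein}. Second, the logarithmic-exponential series form an elementary extension of the real ordered field with exponentiation, and contain an element $\mathbf x$ larger than every real \cite{dmm1}. If $\mathcal K$ is a subfield of $\mathbb R$ closed under $\exp$ and $\log$, the series with coefficients in $\mathcal K$ form a subfield that contains $\mathbf x$ and is closed under these operations \cite{dmm2}. Consequently, if a closed-form function of $z$ with constants in $\mathcal K$ has a finite limit as $z\to\infty$, that limit lies in $\mathcal K$: it is the constant term of the value at $\mathbf x$.

Suppose an expression as in the proposition exists. Let $\mathcal K_d$ be the smallest such subfield containing $d$ and the constants in the expression. Dividing by $z^2$ and taking the limit shows that $x_d^{-2}\in\mathcal K_d$. Hence $\omega(1+d^2)\in\mathcal K_d$ for every $d$ in an interval. Each element of $\mathcal K_d$ is the value at $d$ of one of countably many elementary functions, each analytic on an open set. One of these functions agrees with $\omega(1+d^2)$ at uncountably many points, and therefore on an interval. This contradicts the first fact.
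\end{proof}

\begin{proof}[Proof of Proposition \ref{ancova}]
The stated size exceeds $H_q$, so $f\ge1$ and $f>e_0\ge p$. The variable $X\tan\theta-Z$ has a log-concave density. Its survival function $1-P_f(z,\delta)$ is therefore log-concave and decreasing in $\delta$, and so log-concave in $\log\delta$. Taking the tangent at $\delta_f$ gives
\[
1-P_f(z,\delta)\le(1-P)\Bigl(\frac{\delta_f}{\delta}\Bigr)^{p_0},\qquad p_0=\frac{\delta_f}{1-P}\,\frac{\partial P_f}{\partial\delta}(z,\delta_f).
\]

Ehrhard's inequality \cite{ehrhard} states that $\Phi^{-1}$ of the standard Gaussian measure is concave under Minkowski averages of convex sets. Apply it to the sets $\{(x,y)\in\mathbb R^f\times\mathbb R:\|x\|\tan\theta-y<\delta\}$. It shows that $\Phi^{-1}(P_f)$ is concave in $\delta$. This function rises by $z+w$ on $[0,\delta_f]$, so $p_0\le p$.

The digamma function satisfies $\psi'(x)=\sum_{j\ge0}(x+j)^{-2}\le1/(x-1/2)$ for $x>1/2$. Therefore
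\[
\log\E B^{-p_0/2}=\int_0^{p_0/2}\Bigl[\psi\Bigl(\frac{f+1+q}2-x\Bigr)-\psi\Bigl(\frac{f+1}2-x\Bigr)\Bigr]dx\le\frac{p_0}2\log\Bigl(1+\frac q{f-p}\Bigr).
\]
The power thus exceeds $P$ if $nd^2>\delta_f^2\{1+q/(f-p)\}$. By Theorem \ref{thm2}, it suffices that
\[
n\ge\tilde n\Bigl(1+\frac{z^2/2}{f-e_0}\Bigr)\Bigl(1+\frac q{f-e_0}\Bigr).
\]
For positive $c_1,c_2$ with sum $c$, and $x>c_1c_2/c$, we have $(1+c_1/x)(1+c_2/x)\le1+c/(x-c_1c_2/c)$. So the right side is at most $\tilde n\{1+(z^2/2+q)/(n-H_q)\}$. Solving the resulting quadratic inequality gives the stated size.
\end{proof}

\end{document}
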